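\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\J{\mathbf{J}}
\let\eps\varepsilon

\begin{document}

\title{On the colourability of random subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Which graph of chromatic number $k$ is the most likely to become $d$-colourable when each of its edges is discarded on the toss of a fair coin? We show that the answer is the complete graph whenever $d \le c\sqrt{k/\log k}$, and we determine how far behind its closest competitor lies. We also find the order of magnitude of the exponent in this probability for all $d \le 0.7\sqrt{k}$. This answers, in these ranges, a question of Shinkar that had been answered only for bounded $d$, and then only up to a constant factor in the exponent.
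\end{abstract}

\maketitle

\section{Introduction}
This paper is about how much of the chromatic number of a graph can be destroyed by deleting edges at random. For a finite graph $G$, let $G_{1/2}$ be the random spanning subgraph that contains each edge of $G$ independently with probability $1/2$. When $G$ is the complete graph $K_k$, a theorem of Bollob\'as~\cite{Bol} says that $\chi(G_{1/2}) = (1+o(1))k/(2\log k)$ with high probability; all our logarithms are to the base $2$.

Bukh asked whether every graph $G$ of chromatic number $k$ satisfies $\E[\chi(G_{1/2})] = \Omega(k/\log k)$; see~\cite{BKN}. Berkowitz, Devlin, Lee, Reichard and Townley~\cite{BDLRT} went further and conjectured that this expectation is smallest when $G = K_k$. Alon, Krivelevich and Sudakov~\cite{AKS} obtained a lower bound of order $k/\log n$ for graphs on $n$ vertices, and Mohar and Wu~\cite{MW} settled the version of Bukh's question for the fractional chromatic number. However, a minimal graph of chromatic number $k \ge 3$ may have arbitrarily many vertices, and as far as we know, nothing better than $\E[\chi(G_{1/2})] \ge \sqrt{k}$ has been proved in general. This bound holds because $G_{1/2}$ and its complement in $G$ have the same distribution, while the product of their chromatic numbers is at least $k$.

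Shinkar~\cite{Shi} proposed comparing $G$ with $K_k$ at the level of distributions. Let us write
\[ P(G,d) = \P\bigl(\chi(G_{1/2}) \le d\bigr). \]
By fixing a partition of $K_k$ into $d$ nearly equal parts, one sees that
\begin{equation}\label{eq:trivial}
P(K_k,d) \ge 2^{-k^2/(2d)},
\end{equation}
and this exponent is asymptotically correct when $d = o(k/\log k)$. Shinkar observed that the inequality $P(G,d) \le P(K_k,d)$ can fail when $d$ is comparable to $k$; long odd cycles are counterexamples for $k = 3$ and $d = 2$. He therefore asked~\cite[Question~1.1]{Shi} whether it holds up to a fixed power. We shall consider both forms of his question.

\begin{problem}\label{prob:main}
For which $k$ and $d$ does every graph $G$ of chromatic number $k$ satisfy $P(G,d) \le P(K_k,d)$, or at least $P(G,d) \le P(K_k,d)^{\Omega(1)}$?
\end{problem}

The first bounds on $P(G,d)$ for general graphs are due to Bennett, Reichman and Shinkar~\cite{BRS}, who needed them to show that colouring remains computationally hard after percolation. Shinkar~\cite{Shi} then used a theorem of Frankl on $3$-wise intersecting families to prove that
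\[ P(G,d) \le \exp\bigl(-\Omega(k(k-d^3)/d^3)\bigr) \quad\text{for } d \le k^{1/3}, \]
which gives the weaker inequality in Problem~\ref{prob:main} for bounded $d$. He also showed that $P(G,d) \le \exp(-\Omega(\eps^2\sqrt{k}))$ for $d \le (1-\eps)\sqrt{k}$. More recently, Bukh, Krivelevich and Narayanan~\cite{BKN} proved that
\[ P(G,d) \le \exp\bigl(-\Omega(k/d)\bigr) \quad\text{for } k^{1/3} \le d \le \sqrt{k}/2. \]
The two displayed exponents fall short of the one in~\eqref{eq:trivial} by factors of order at least $d^2$ and $k$ respectively.

Our main result is that the stronger inequality in Problem~\ref{prob:main} holds, with no error term at all, for $d$ almost as large as $\sqrt{k}$.

\begin{theorem}\label{thm:exact}
Let $k$ and $d$ be integers with $2 \le d \le 10^{-4}\sqrt{k/\log k}$. Then every graph $G$ of chromatic number $k$ satisfies
\[ P(G,d) \le P(K_k,d). \]
Furthermore, if $G$ does not contain $K_k$, then
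\[ P(G,d) \le 2^{-2k/d + 700 d\log k} P(K_k,d). \]
\end{theorem}

The term $2k/d$ is best possible, as is shown by the join of $K_{k-3}$ and a $5$-cycle. On the way to Theorem~\ref{thm:exact}, we prove the following estimate, which is less precise but covers a wider range.

\begin{theorem}\label{thm:general}
If $G$ has chromatic number $k$, and $d$ is a positive integer such that $k \ge 2d^2 + 10d\log k$, then
\[ P(G,d) \le 2^{-(k - 2d^2 - 10d\log k)^2/(2d)}. \]
\end{theorem}

In view of~\eqref{eq:trivial}, this answers Shinkar's question affirmatively for all large $k$ and all $d \le 0.7\sqrt{k}$. We do not answer it for all $d$. An affirmative answer for any $d$ with $\sqrt{k} \ll d \ll k/\log k$ would improve the order of the general lower bound on $\E[\chi(G_{1/2})]$, so up to a constant factor, our range is as large as it can be without progress on Bukh's question.

The difficulty in both theorems is that $G$ may have far too many colourings for a union bound. We use an inequality of Talagrand to show that if $P(G,d)$ is not too small, then all but $O(d^2)$ of the chromatic number of $G$ is carried by $O(k^2)$ vertices, and on these a union bound is affordable. For the exact result, we cannot give up even one colour. We therefore find a nearly complete subgraph inside each colour class, and show that the remaining vertices, however many there are, can reuse the colours of these subgraphs.

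Section~\ref{sec:prelim} contains our notation and a few estimates. Theorem~\ref{thm:general} is proved in Section~\ref{sec:general}, and Theorem~\ref{thm:exact} in Section~\ref{sec:exact}. Some open problems appear in Section~\ref{sec:conc}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout, $G$ is a finite simple graph of chromatic number $k \ge 3$, and $[d] = \{1,\dots,d\}$. For $S \subset V(G)$, we write $e(S)$ and $\chi(S)$ for the number of edges and the chromatic number of $G[S]$. The number of edges of $G$ between disjoint sets $S$ and $T$ is $e(S,T)$. If $x$ is a spanning subgraph of $G$, then $\overline{x}$ is the spanning subgraph formed by the other edges of $G$.

We set $\ell = \lceil 4\log k\rceil$ and, for $S \subset V(G)$, define
\[ w(S) = e(S) - \ell|S|, \qquad \varphi(S) = \max_{T \subset S} w(T), \qquad y(S) = \chi(S) - 2\ell - 1. \]
Note that $\varphi(S) \ge w(\varnothing) = 0$. One should think of $w(S)$ as the cost, in bits, of making $S$ independent, less an allowance for the number of ways to choose $S$.

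A partition of an $n$-element set into $d$ parts is \emph{balanced} if each part has size $\lfloor n/d\rfloor$ or $\lceil n/d\rceil$. We write $\tau(n)$ for the number of pairs inside the parts of a balanced partition. Every partition into at most $d$ parts has at least $\tau(n)$ such pairs, and
\begin{equation}\label{eq:tau}
\tau(n) \le \frac{n^2}{2d}, \qquad \tau(n+1) - \tau(n) = \lfloor n/d\rfloor.
\end{equation}

\subsection{Estimates}
The one substantial tool that we need is the case $q=2$ of Talagrand's inequality on control by $q$ points~\cite[Theorem~3.1.1]{Tal}.

\begin{proposition}\label{prop:tal}
Let $\A$ be an event of positive probability in a finite product of finite probability spaces, and for each point $x$ of the product, let
\[ f(x) = \min_{z^1,z^2 \in \A} \bigl|\{ v : x_v \ne z^1_v \text{ and } x_v \ne z^2_v\}\bigr|. \]
Then $\E[2^{f}] \le \P(\A)^{-2}$. \qed
\end{proposition}

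Next, we relate the cost of a set to its chromatic number.

\begin{proposition}\label{prop:cost}
If $T$ is non-empty and $G[T]$ has minimum degree at least $m$, where $m \ge 2\ell$, then
\[ w(T) \ge \frac{|T|(m-2\ell)}{2} \ge \frac{(m-2\ell)^2}{2}. \]
Consequently, $y(S) \le \sqrt{2\varphi(S)}$ for every $S \subset V(G)$.
\end{proposition}

\begin{proof}
The first claim holds since $e(T) \ge m|T|/2$ and $|T| > m$. For the second, we may suppose that $y(S) > 0$. A minimal set $T \subset S$ with $\chi(T) = \chi(S)$ induces a graph of minimum degree at least $\chi(S) - 1 = y(S) + 2\ell$, so $\varphi(S) \ge w(T) \ge y(S)^2/2$.
\end{proof}

Finally, we need to know that the union bound is nearly sharp for complete graphs.

\begin{proposition}\label{prop:clique}
If $n \ge d \ge 2$ and $\lfloor n/d\rfloor \ge 12\log n$, then
\[ d^n 2^{-\tau(n) - 3d\log n} \le P(K_n,d) \le d^n 2^{-\tau(n)}. \]
\end{proposition}

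\begin{proof}
The upper bound follows by summing over all $d^n$ colourings. For the lower bound, let $b = \lfloor n/d\rfloor$, fix a balanced partition, and condition on its parts being independent in the random graph.

Consider a set $S$ of $b$ vertices whose largest intersection with a part has size $b-u$, where $u \ge 1$. There are at most $d n^{u+1} n^u \le n^{4u}$ such sets. For each vertex of $S$, at least $u$ vertices of $S$ lie in other parts, so $S$ is independent with conditional probability at most $2^{-bu/2}$. Since $\sum_{u \ge 1}(n^4 2^{-b/2})^u \le 1/2$, with conditional probability at least $1/2$, every independent set of size at least $b$ lies inside a part. When this happens, no other balanced partition has all its parts independent.

Balanced part sizes maximise the multinomial coefficient, so there are at least $d^n/((n+1)^d d!)$ unordered balanced partitions. Hence
\[ P(K_n,d) \ge \frac{d^n}{(n+1)^d d!}\cdot 2^{-\tau(n)-1} \ge d^n 2^{-\tau(n) - 3d\log n}. \qedhere \]
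\end{proof}

\section{A general upper bound}\label{sec:general}

We deduce Theorem~\ref{thm:general} from two lemmas. Since they will be used again in Section~\ref{sec:exact}, we allow some vertices to be coloured in advance. Given a sequence $\J = (J_1,\dots,J_d)$ of disjoint, possibly empty, subsets of $V(G)$, let $\A(\J)$ be the event that $G_{1/2}$ has a proper colouring with colours in $[d]$ that gives colour $i$ to every vertex of $J_i$ for each $i \in [d]$. We say that such a colouring \emph{extends} $\J$, and we write $V(\J) = J_1 \cup \dots \cup J_d$.

The first lemma says that doubling the number of colours turns a rare event into a typical one, apart from a set of vertices whose size does not depend on the order of $G$. It plays the part that $3$-wise intersecting families play in~\cite{Shi}.

\begin{lemma}\label{lem:cover}
Suppose that $\P(\A(\J)) \ge 2^{-h}$. Then we may associate with every spanning subgraph $x$ of $G$ a set $U(x) \subset V(G)$ and a map $\psi_x\colon V(G)\setminus U(x) \to [2]\times[d]$ such that
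\begin{enumerate}
\item $\psi_x$ is a proper colouring of $x - U(x)$,
\item if $v \notin U(x) \cup V(\J)$ and the second coordinate of $\psi_x(v)$ is $i$, then $x$ has no edge from $v$ to $J_i$, and
\item $\E[2^{|U(G_{1/2})|}] \le 2^{2h}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order the vertices of $G$ so that those of $V(\J)$ come first, and let $x_v$ be the set of edges of $x$ that join $v$ to earlier vertices. This identifies the distribution of $G_{1/2}$ with a product measure that has one coordinate for each vertex.

Given $x$, choose $z^1,z^2 \in \A(\J)$ so that the set
\[ U(x) = \{v : x_v \ne z^1_v \text{ and } x_v \ne z^2_v\} \]
is as small as possible. Then (3) follows from Proposition~\ref{prop:tal}. For $j \in [2]$, let $c_j$ be a proper $d$-colouring of $z^j$ that extends $\J$. For $v \notin U(x)$, choose $j$ with $x_v = z^j_v$ and set $\psi_x(v) = (j,c_j(v))$.

Suppose that $\psi_x(v) = (j,i)$, and that $u$ precedes $v$ and is adjacent to it in $x$. Then $uv$ is an edge of $z^j$, so $c_j(u) \ne i$. Thus $u$ does not receive the colour $(j,i)$, and $u \notin J_i$. This proves (1) and (2).
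\end{proof}

The second lemma is a weighted form of the union bound over dense subgraphs used by Alon, Krivelevich and Sudakov~\cite{AKS}.

\begin{lemma}\label{lem:union}
Suppose that $\P(\A(\J)) \ge 2^{-h}$, and let $W \subset V(G)$ satisfy $3d|W| \le 2^\ell$. Then with probability at least $2^{-h-1}$, the graph $G_{1/2}$ has a proper $d$-colouring extending $\J$ whose classes meet $W$ in sets $V_1,\dots,V_d$ with
\[ \sum_{i=1}^d \varphi(V_i) \le h. \]
\end{lemma}

\begin{proof}
Consider disjoint sets $S_1,\dots,S_d \subset W$ with $\sum_i w(S_i) > h$, and let $m = \sum_i|S_i|$. As $h \ge 0$, we have $m \ge 1$. These sets are all independent in $G_{1/2}$ with probability $2^{-\sum_i e(S_i)} \le 2^{-h-\ell m}$, and there are at most $(d|W|)^m$ such sequences for each $m$. So the probability that some such sequence consists of independent sets is at most
\[ 2^{-h}\sum_{m \ge 1}\bigl(d|W|2^{-\ell}\bigr)^m \le 2^{-h}\sum_{m\ge1}3^{-m} = 2^{-h-1}. \]
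Whenever $\A(\J)$ holds and this event does not, every proper $d$-colouring extending $\J$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Write $P(G,d) = 2^{-h}$; we may assume that $h \le k^2/(2d)$. We apply both lemmas with every $J_i$ empty.

The set of subgraphs $x$ for which $\overline{x}$ is $d$-colourable has probability $2^{-h}$. By Lemma~\ref{lem:cover}(3), it contains some $x$ with $|U(x)| \le 3h$. Let $W = U(x)$. The product of $\psi_x$ with a proper $d$-colouring of $\overline{x}$ is a proper colouring of $G - W$ with at most $2d^2$ colours, so $\chi(W) \ge k - 2d^2$.

Since $3d|W| \le 9k^2/2 \le 2^\ell$, Lemma~\ref{lem:union} provides a partition $W = V_1\cup\dots\cup V_d$ with $\sum_i\varphi(V_i) \le h$. By Proposition~\ref{prop:cost} and the Cauchy--Schwarz inequality,
\[ k - 2d^2 \le \sum_{i=1}^d \chi(V_i) \le d(2\ell+1) + \sum_{i=1}^d\sqrt{2\varphi(V_i)} \le 10d\log k + \sqrt{2dh}, \]
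and the result follows on rearranging.
\end{proof}

\section{The exact upper bound}\label{sec:exact}

In this section, we assume that $2 \le d \le 10^{-4}\sqrt{k/\log k}$, and we write $a = k/d$. As $\ell \le 5\log k$, we have
\begin{equation}\label{eq:small}
d\ell \le 10^{-7}a,
\end{equation}
which we shall use freely. The bulk of the work goes into the following structural statement.

\begin{theorem}\label{thm:structure}
If $P(G,d) \ge 2^{-k^2/(2d)}$, then $G$ has a subgraph of chromatic number $k$ with at most $k + 32d\ell$ vertices.
\end{theorem}

We need three lemmas for its proof. The first refines Lemma~\ref{lem:cover} by distributing almost all the vertices of $G$ among the $d$ colours.

\begin{lemma}\label{lem:split}
Suppose that $\P(\A(\J)) \ge 2^{-h}$. Then there is a partition $V(G) = W \cup R_1 \cup\dots\cup R_d$ with $V(\J) \subset W$ and $|W| \le 8h + |V(\J)|$ such that for each $i \in [d]$,
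\begin{enumerate}
\item $\chi(R_i) \le 8d$, and
\item every vertex of $R_i$ has fewer than $\ell$ neighbours in $J_i$ in the graph $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
We keep the notation of Lemma~\ref{lem:cover} and its proof. For $v \notin V(\J)$, call a value of the coordinate $x_v$ \emph{bad} if, for some $i$, it contains no edge to $J_i$ although $G$ has at least $\ell$ edges from $v$ to $J_i$. The proportion of bad values is at most $d2^{-\ell} \le 1/2$, so there is a permutation $\pi_v$ of the values of $x_v$ that sends every bad value to one that is not bad. For $v \in V(\J)$, let $\pi_v$ be the identity.

Let $x^1 = G_{1/2}$, and define $x^2$ by $x^2_v = \pi_v(x^1_v)$. Each of $x^1$, $\overline{x^1}$, $x^2$ and $\overline{x^2}$ is distributed as $G_{1/2}$, and $\E[|U(G_{1/2})|] \le 2h$ by Lemma~\ref{lem:cover}(3) and Jensen's inequality. We may therefore fix $x^1$ so that
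\[ W = V(\J) \cup U(x^1) \cup U(\overline{x^1}) \cup U(x^2) \cup U(\overline{x^2}) \]
has size at most $8h + |V(\J)|$.

For each $v \notin W$, choose $t = t(v) \in [2]$ such that $x^t_v$ is not bad, and place $v$ in $R_i$, where $i$ is the second coordinate of $\psi_{x^t}(v)$. By Lemma~\ref{lem:cover}(2), the graph $x^t$ has no edge from $v$ to $J_i$. Since $x^t_v$ is not bad, (2) follows.

To prove (1), give $v \in R_i$ the colour $(t,\psi_{x^t}(v),\psi_{\overline{x^t}}(v))$, where $t = t(v)$. As $i$ is fixed, this uses at most $2\cdot2\cdot2d$ colours. Two vertices of the same colour are adjacent in neither $x^t$ nor $\overline{x^t}$, and so are not adjacent in $G$.
\end{proof}

A colour class in a balanced colouring of $K_k$ is a clique on about $a$ vertices. To measure how far a set $V \subset V(G)$ is from behaving like such a class, we define its \emph{defect} to be
\[ D(V) = \varphi(V) - ay(V) + a^2/2. \]
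We call $V$ \emph{tight} if $D(V) \le 10^{-5}a^2$. A \emph{near-clique} is a set $J \subset V(G)$ with $|J| \le 1.01a$ and $\chi(J) \ge 0.99a$.

\begin{lemma}\label{lem:tight}
Every set has non-negative defect. Moreover, every tight set $V$ contains a near-clique $H$ such that
\begin{enumerate}
\item $\chi(H) = \chi(V)$ and $|H| \le y(V) + 6D(V)/a$,
\item every vertex of $V\setminus H$ has at most $0.51a$ neighbours in $H$, and
\item $G[V\setminus H]$ can be properly coloured from any lists of at least $\lfloor 0.01a\rfloor$ colours each.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $y = y(V)$ and $D = D(V)$. If $y \le 0$, then $D \ge a^2/2$ and there is nothing more to prove, so suppose that $y > 0$. Let $Q$ be a minimal subset of $V$ with $\chi(Q) = \chi(V)$. Then $G[Q]$ has minimum degree at least $y + 2\ell$, so $w(Q) \ge |Q|y/2$ by Proposition~\ref{prop:cost}. Hence
\begin{equation}\label{eq:defect}
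D \ge \bigl(\varphi(V) - w(Q)\bigr) + \frac{(|Q|-y)y}{2} + \frac{(y-a)^2}{2}.
\end{equation}
The three terms on the right are non-negative, and so is $D$.

Now suppose that $V$ is tight, so that $\sqrt{2D} \le 0.005a$. The last two terms in~\eqref{eq:defect} show that $|y-a| \le 0.005a$ and $|Q| \le y + 3D/a$. The first shows that for every $T \subset V\setminus Q$,
\begin{equation}\label{eq:outside}
w(T) + e(Q,T) = w(Q\cup T) - w(Q) \le D.
\end{equation}

Let $T_0$ be the set of vertices of $V\setminus Q$ with at least $a/2$ neighbours in $Q$, and let $H = Q\cup T_0$. By~\eqref{eq:outside}, we have $|T_0|(a/2-\ell) \le D$, so $|T_0| \le 3D/a$. This gives (1) and (2). Also, $\chi(H) \ge y \ge 0.99a$ and $|H| \le y + 6D/a \le 1.01a$, so $H$ is a near-clique.

Finally, by~\eqref{eq:outside} and Proposition~\ref{prop:cost}, every non-empty subset of $V\setminus H$ induces a graph of minimum degree at most $2\ell + \sqrt{2D} < \lfloor 0.01a\rfloor$. So (3) follows by colouring greedily.
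\end{proof}

For each tight set, we fix one such $H$ and call it the \emph{kernel} of the set. The next lemma shows that a kernel has colours to lend.

\begin{lemma}\label{lem:extend}
Let $V$ be a tight set with kernel $H$, and let $J \subset V$ be a near-clique. Let $R \subset V(G)\setminus V$ be such that $\chi(R) \le 8d$ and every vertex of $R$ has fewer than $\ell$ neighbours in $J$. Suppose that $G[H]$ is properly coloured, and that $L \subset H$ is a set of at least $0.9a$ vertices, none of which shares its colour with another vertex of $H$. Then the colouring extends to a proper colouring of $G[V\cup R]$ in which every vertex outside $H$ receives a colour that appears on $L$.

In particular, for any such $V$, $J$ and $R$, we have $\chi(V\cup R) = \chi(V)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tight}(3), we have $|J\cap H| \ge \chi(J) - \chi(V\setminus H) \ge 0.98a$. Hence $|H\setminus J| \le 0.03a$ and $|L\cap J| \ge 0.87a$. Choose disjoint sets $L_1,\dots,L_{8d} \subset L\cap J$ of size $\ell$ each, and let $L_0$ be the rest of $L$. By~\eqref{eq:small}, this is possible and $|L_0| \ge 0.8a$.

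Partition $R$ into $8d$ independent sets. A vertex in the $j$-th of these sets has a non-neighbour in $L_j$, and we give it the colour of this non-neighbour. Each vertex of $V\setminus H$ has at least $0.29a$ non-neighbours in $L_0$ by Lemma~\ref{lem:tight}(2). We take their colours as its list, and colour $G[V\setminus H]$ properly from these lists using Lemma~\ref{lem:tight}(3). Since each colour on $L$ appears just once on $H$, the resulting colouring of $G[V \cup R]$ is proper.

For the last claim, note that a proper colouring of $G[H]$ with $\chi(H) = \chi(V)$ colours has at least $2\chi(H) - |H| \ge 0.9a$ classes of size one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
A \emph{frame of rank $r$} is a sequence $\J = (J_1,\dots,J_d)$ of disjoint sets, of which $r$ are near-cliques and the others are empty, such that
\[ \P(\A(\J)) \ge 2^{-k^2/(2d) - 2ra\ell}. \]
By hypothesis, there is a frame of rank $0$. Let $\J$ be a frame whose rank $r$ is as large as possible, and set
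\begin{equation}\label{eq:h}
h = \frac{k^2}{2d} + 2ra\ell \le \frac{ak}{2} + 2ad\ell.
\end{equation}

Let $W, R_1,\dots,R_d$ be given by Lemma~\ref{lem:split}. Since $|W| \le 8h + 1.01k$, we have $3d|W| \le 13k^2 \le 2^\ell$. Let $\B$ be the event described in Lemma~\ref{lem:union}, so that $\P(\B) \ge 2^{-h-1}$. For each graph in $\B$, fix a colouring as in that lemma. It gives a partition $W = V_1\cup\dots\cup V_d$ with $J_i \subset V_i$ for all $i$ and
\begin{equation}\label{eq:phi}
\sum_{i=1}^d\varphi(V_i) \le h.
\end{equation}
Call an index $i$ \emph{good} for this partition if $V_i$ is tight and $J_i$ is non-empty. We proceed in three steps.

\textbf{Step 1: The total defect is small.}
Consider one of these partitions, and let $s$ be the number of indices that are not good. We have $\chi(V_i\cup R_i) \le \chi(V_i) + 8d$ for every $i$, and $\chi(V_i\cup R_i) = \chi(V_i)$ for every good $i$ by Lemma~\ref{lem:extend}. Since the sets $V_i\cup R_i$ partition $V(G)$, it follows that $k \le \sum_i\chi(V_i) + 8ds$, and so
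\[ \sum_{i=1}^d y(V_i) \ge k - 8ds - 3d\ell. \]
Together with~\eqref{eq:h} and~\eqref{eq:phi}, this gives
\begin{equation}\label{eq:total}
\sum_{i=1}^d D(V_i) \le h - a(k - 8ds - 3d\ell) + \frac{ak}{2} \le a(8ds + 5d\ell).
\end{equation}

\textbf{Step 2: For some partition, every index is good.}
Suppose to the contrary that $s \ge 1$ for every graph in $\B$. By~\eqref{eq:small} and~\eqref{eq:total}, the total defect is then at most $13ad\ell s < 10^{-5}a^2s$. As defects are non-negative, $V_i$ is tight for at least one of the $s$ indices $i$ that are not good, and for this index, $J_i$ is empty.

Thus each graph in $\B$ gives us a pair $(i,H)$, where $J_i$ is empty and $H \subset W$ is the kernel of $V_i$. The number of possible pairs is at most
\[ d|W|^{1.01a} \le 2^{\ell + 1.01a\ell} \le 2^{2a\ell-1}, \]
so one of them arises with probability at least $2^{-h-2a\ell}$. For this pair, replace $J_i$ by $H$ to obtain a sequence $\J'$. The near-clique $H$ is disjoint from $V(\J)$, and every graph that gives rise to this pair lies in $\A(\J')$. Hence $\J'$ is a frame of rank $r+1$, contradicting the choice of $\J$.

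\textbf{Step 3: The kernels carry the chromatic number.}
Fix a partition for which $s=0$. Let $H_i$ be the kernel of $V_i$, and let $H = H_1\cup\dots\cup H_d$. Since $D(V_i) \ge 0$, we have $y(V_i) \le \varphi(V_i)/a + a/2$, so $\sum_i y(V_i) \le k + 2d\ell$ by~\eqref{eq:h} and~\eqref{eq:phi}. Also, $\sum_i D(V_i) \le 5ad\ell$ by~\eqref{eq:total}. Therefore, by Lemma~\ref{lem:tight}(1),
\[ |H| \le \sum_{i=1}^d y(V_i) + \frac6a\sum_{i=1}^d D(V_i) \le k + 32d\ell. \]

It remains to show that $\chi(H) = k$. If not, then $G[H]$ has a proper colouring that uses exactly $\min\{|H|,k-1\}$ colours. In this colouring, at most $2(32d\ell+1) \le 0.01a$ vertices share their colour with another vertex of $H$. So the set $L_i$ of those vertices of $H_i$ whose colour appears only once on $H$ has size at least $0.98a$.

For each $i$, use Lemma~\ref{lem:extend} with $L = L_i$ to extend the colouring from $H_i$ to $V_i\cup R_i$. The colours of $L_i$ are used only within $V_i\cup R_i$, so these extensions do not conflict with one another or with the colouring of $H$. We have properly coloured $G$ with at most $k-1$ colours, which is a contradiction.
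\end{proof}

A graph of chromatic number $k$ with so few vertices is almost complete, and a direct count now suffices.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
If $G$ contains $K_k$, then clearly $P(G,d) \le P(K_k,d)$, so suppose that it does not. Since $133d\ell \le 700d\log k < 2a$, both claims will follow once we show that
\begin{equation}\label{eq:goal}
P(G,d) \le 2^{-2a + 133d\ell}P(K_k,d).
\end{equation}
We know from Proposition~\ref{prop:clique} that
\begin{equation}\label{eq:lower}
P(K_k,d) \ge d^k2^{-\tau(k) - d\ell}.
\end{equation}
As $d^k \ge 2^{2a}$ and $\tau(k) \le k^2/(2d)$, this already gives~\eqref{eq:goal} when $P(G,d) < 2^{-k^2/(2d)}$.

Otherwise, by Theorem~\ref{thm:structure}, the graph $G$ has a minimal subgraph $F$ of chromatic number $k$ with $k+j$ vertices, where $0 \le j \le 32d\ell$. Let $F'$ be the graph on $V(F)$ formed by the pairs that are not edges of $F$. Since $F$ has minimum degree at least $k-1$, the graph $F'$ has maximum degree at most $j$. Also, $F'$ has no matching with $j+1$ edges, since such a matching would give a proper colouring of $F$ with $k-1$ colours. The vertices of a maximum matching meet every edge of $F'$, so $F'$ has at most $2j^2$ edges. If $j \le 1$, then the same two facts show that $F'$ has at most $j$ edges, so that $F$ contains $K_k$. Hence $j \ge 2$.

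By~\eqref{eq:tau}, every assignment of $d$ colours to the vertices of $F$ leaves at least
\[ \tau(k+j) - 2j^2 \ge \tau(k) + j(a - 1 - 2j) \]
edges of $F$ monochromatic. Summing over all $d^{k+j}$ assignments, and using~\eqref{eq:lower} and the bound $1 + 2j + \log d \le 66d\ell$, we obtain
\[ P(G,d) \le P(F,d) \le d^k2^{-\tau(k) - j(a - 66d\ell)} \le 2^{d\ell - 2(a - 66d\ell)}P(K_k,d), \]
which is~\eqref{eq:goal}.
\end{proof}

\begin{remark}
Let $G$ be the join of $K_{k-3}$ and a $5$-cycle. This graph has chromatic number $k$ and does not contain $K_k$. As it has $k+2$ vertices, Proposition~\ref{prop:clique} and~\eqref{eq:tau} give
\[ P(G,d) \ge P(K_{k+2},d) \ge 2^{-2k/d - O(d\log k)}P(K_k,d). \]
So the second bound in Theorem~\ref{thm:exact} is sharp up to a factor of $2^{O(d\log k)}$.
\end{remark}

\section{Conclusion}\label{sec:conc}
We expect that the complete graph remains extremal well beyond the range of Theorem~\ref{thm:exact}, perhaps for all $d \le ck/\log k$. A first step would be to remove the logarithm from our range. It enters through the allowance of $\ell$ bits for each vertex in Lemma~\ref{lem:union}, through the sets $L_j$ in Lemma~\ref{lem:extend}, and through the error term in Proposition~\ref{prop:clique}.

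It would also be interesting to extend Theorem~\ref{thm:general} to all $d \le (1-\eps)\sqrt{k}$. The term $2d^2$ in that theorem comes from the doubling of colours in Lemma~\ref{lem:cover}, and we do not know whether it can be replaced by $(1+o(1))d^2$. Going substantially past $\sqrt{k}$ is a different matter: both of our proofs multiply a colouring of a subgraph by a colouring of its complement, and finding a substitute for this step is also the main obstacle in Bukh's question.

Finally, Shinkar~\cite{Shi} also raised his question for subgraphs in which each edge is kept with an arbitrary fixed probability $p$. It is natural to ask how the range of $d$ in which the complete graph is exactly extremal depends on $p$.

\end{document}
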